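# Optimal Capacity Scaling of Vectorial Hopfield Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove how the storage capacity of a Hopfield network of $N$ unit vectors in $\mathbb R^d$ scales with its connectivity $Z$. On a ring, symmetric couplings built from a stress matrix store $\min(N,dZ/2)$ random patterns, to leading order, as exact ground states with a spectral gap. No symmetric network exceeds this by more than a factor two, or $d/(d-1)$ at moderate connectivity. Non-reciprocal couplings go further. A layered ring stores $d(2d-1)Z/(3d-2)$ patterns to leading order, and a fully connected network stores of order $dN$ patterns with macroscopic basins, whereas symmetric networks never reach $2N$. For $d=3$ the two slopes are $1.5$ and $2.14$, against $1.02$ in earlier simulations.

---

The Hopfield model [1] turns memory retrieval into relaxation in a disordered energy landscape. With $N$ binary neurons it holds about $0.138N$ patterns under Hebbian learning [2], $N$ under the pseudo-inverse rule [3], and $2N$ with optimal couplings [4]. Neurons that are unit vectors in $\mathbb R^d$ have looked less promising. Hebbian block couplings hold about $0.05N$ patterns for $d=3$, and $4N/(27d)$ for large $d$ [5,6]. A capacity that grows with dimension was recently obtained by replacing the sphere with a complex projective space [6]. For graded neurons, creating fixed points and making them stable are known to have different thresholds [7].

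Gallavotti and Zaccone [8] related block couplings to the Hessian of an amorphous solid and trained them by a local pseudo-inverse rule on a ring with $Z$ neighbours. For $d=3$ and $N=64$, their simulations give a critical ratio $\gamma_c=P_c/(dN)\simeq0.0053\,(Z-0.17)$. This means $P_c\simeq1.02Z$ patterns, with a faster rise at large $Z$. They interpreted the law as a rigidity phenomenon, but did not derive its slope or bound the best possible one.

Here we use rigidity both to construct better couplings and to bound all couplings. We obtain larger slopes with proof, and show that on the sphere the optimal capacity is proportional to $dZ$ up to full connectivity. We begin with the model.

Each neuron is a vector $s_i\in S^{d-1}$, with $d\ge2$. The $P$ patterns have independent uniform entries $\xi_i^\mu\in S^{d-1}$. The update rule is
$$
s_i\leftarrow h_i/|h_i|,\qquad h_i=\sum_jW_{ij}s_j, \tag{1}
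$$
with $d\times d$ blocks $W_{ij}$, and no change if $h_i=0$. Unless stated otherwise, $W_{ii}=0$. For symmetric $W$, asynchronous updates never raise the energy $E(s)=-\frac12s^\top Ws$.

Let $x_i$ be the $d\times P$ matrix with columns $\xi_i^\mu$. Stacking all the $x_i$ gives $\Xi$, and stacking those in a set $A$ gives $\Xi_A$. The tangent projector $\Pi^\mu$ has diagonal blocks $I-\xi_i^\mu\xi_i^{\mu\top}$. A vector $\Xi a$ is tangent at $\xi^\mu$ exactly when $\Gamma^\mu a=0$, where $\Gamma^\mu_{i\nu}=\xi_i^\mu\cdot\xi_i^\nu$. Almost surely $\Xi_A$ and $\Gamma^\mu$ have maximal rank, since each random column avoids any given proper subspace.

We call a pattern *stored* if it is an exact, linearly stable fixed point of (1). Then $h_i(\xi^\mu)=\lambda_i^\mu\xi_i^\mu$ with $\lambda_i^\mu>0$. With $\Lambda^\mu=\mathrm{diag}(\lambda_i^\mu I)$, define on the tangent space
$$
H^\mu=\Pi^\mu(\Lambda^\mu-W)\Pi^\mu . \tag{2}
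$$
Every linearized update fixes the null vectors of $H^\mu$, so storage requires $H^\mu$ to be invertible, whatever the update order. For symmetric $W$, $H^\mu$ is the Hessian. If it is positive definite, the linearized sweep is a convergent Gauss–Seidel iteration.

We first study the ring of Ref. [8], in which each neuron has $Z/2$ neighbours on either side. A *window* $\omega$ is a set of $m=Z/2+1$ consecutive neurons, all of which are mutual neighbours. Our local learning rule is based on
$$
Q=\frac1m\sum_\omega R_\omega(I+S_\omega)R_\omega,\qquad R_\omega=I-\Xi_\omega\Xi_\omega^+ . \tag{3}
$$
Here $+$ denotes the pseudo-inverse, each term acts on its own window, and $S_\omega$ is a symmetric correction with $\|S_\omega\|\le\frac12$. Thus $Q$ is a positive semidefinite stress matrix for the rows of $\Xi$, regarded as a framework in $\mathbb R^P$. Such matrices are a standard certificate of rigidity [9].

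**Theorem 1.** *(a) Allow on-site blocks $W_{ii}$, and let $P\le\min(N,dZ/2)$. Almost surely, a symmetric $W$ on the ring stores all patterns as ground states with positive definite Hessians. If $P<N$, the $\pm\xi^\mu$ are the only ground states.*

*(b) Fix $d$ and $\varepsilon>0$. Let $N\to\infty$ with $Z\ge(\ln N)^3$ and $P\le(1-\varepsilon)\min(N,dZ/2)$. With probability tending to one, the same holds with $W_{ii}=0$ and $\|W\|\le\frac32$. Moreover, for some $c=c(d,\varepsilon)>0$ and every $\mu$, we have $H^\mu\succeq cI$ and*
$$
c\,|s-\xi^\mu|^2\le E(s)-E(\xi^\mu)\le\tfrac34|s-\xi^\mu|^2\quad\text{whenever }|s-\xi^\mu|^2\le cZ. \tag{4}
$$

*Proof of (a).* Take $S_\omega=0$ and $W=\|Q\|I-Q$, so that $E=\frac12s^\top Qs+\text{const}$. If $Qu=0$, then $u=\Xi_\omega a_\omega$ on every window. Consecutive windows share $Z/2$ neurons, on which $\Xi$ is injective because $P\le dZ/2$. Hence all the $a_\omega$ agree, and $\ker Q$ is exactly the span of the patterns.

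Each pattern is therefore a ground state, with $H^\mu=\Pi^\mu Q\Pi^\mu$. A zero mode would be a nonzero vector $\Xi a$ with $\Gamma^\mu a=0$, which is impossible for $P\le N$. The linearized parallel update $I-H^\mu/\|Q\|$ then has its spectrum in $[0,1)$.

Any other ground state is $\Xi a$, where $a$ has at least two nonzero entries and $|x_ia|=1$ for all $i$. For such an $a$, each of these $N$ conditions is a nontrivial polynomial equation in a separate variable $x_i$. The pairs $(a,\Xi)$ satisfying them form a semialgebraic set of dimension at most $P+(d-1)NP-N$. For $P<N$, its projection to the pattern space has measure zero. ∎

For part (b), proved in the End Matter, we choose $S_\omega$ so that every diagonal block of $Q$ is a scalar $\lambda_iI$, and set $W=\mathrm{diag}(\lambda_iI)-Q$. The gap is independent of $N$ and $Z$, and (4) surrounds each memory with an energy barrier proportional to $Z$.

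For $d=3$ the slope is $3/2$ on the same graph as in Ref. [8]. At $N=64$ and $Z=24$, for example, part (a) stores $36$ patterns exactly, against a reported $24$.

We next bound the capacity of every learning rule, by a count in the manner of Maxwell and Calladine [10]. A related effect of reciprocity on the linear responses of trainable mechanical networks is studied in Ref. [11].

**Theorem 2.** *Almost surely, every $W$ that stores all $P$ patterns obeys the following bounds, even if its wiring depends on the patterns.*

*(a) If $W_{ii}=0$ and $W$ has $NZ$ nonzero blocks, then $P<d^2Z/(d-1)$. If $W$ is also symmetric, then $P<d^2Z/[2(d-1)]$.*

*(b) If the fields $\lambda_i^\mu$ do not depend on $\mu$, then $P\le N$.*

*(c) If $W$ is symmetric, then $P\le2N-1$.*

*Parts (b) and (c) allow on-site blocks.*

*Proof.* For (b), suppose that $N+1$ patterns are stored and discard any others. Then $\Gamma^\mu$ has a null vector $a\ne0$. The vector $\Xi a$ is nonzero and tangent, and $W\Xi=\Lambda\Xi$ makes it a null vector of $H^\mu$. This is a contradiction.

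For (a) and (c), fix a linear space $\mathcal W$ of couplings. Consider the pairs $(W,\Xi)$ in which every pattern is a fixed point with invertible $H^\mu$. By the implicit function theorem, they form a manifold of dimension $\dim\mathcal W$.

Suppose that its projection to the patterns has positive measure. By Sard's theorem, the differential of the projection is onto at some pair with $\Xi$ of maximal rank. At that pair,
$$
(d-1)NP+\dim\mathcal K=\dim\mathcal W, \tag{5}
$$
where $\mathcal K$ consists of the $\delta W\in\mathcal W$ with $\Pi^\mu\,\delta W\xi^\mu=0$ for all $\mu$. Since $W\in\mathcal K$, we have $\dim\mathcal K\ge1$. For a given wiring, $\dim\mathcal W$ is $d^2NZ$, or half of that in the symmetric case. There are finitely many wirings, so (a) follows.

For (c), take $P=2N$ and $n=dN$, and let $\mathcal W$ be the space of all symmetric matrices. Then $\mathcal K$ contains three subspaces:

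- the symmetric matrices that annihilate $\Xi$, of dimension $(n-P)(n-P+1)/2$;
- the matrices $\mathrm{diag}(t_iI)$, of dimension $N$;
- the multiples of $W$.

The first two are independent, and $W$ lies outside their sum by (b). Equation (5) then gives $N+1\le NP-P(P-1)/2=N$, a contradiction. ∎

Theorem 1 is thus optimal among symmetric networks within a factor $d/(d-1)$ for $Z\le2N/d$, and within a factor two for every $Z$.

Part (b) also bears on the high-connectivity regime of Ref. [8]. Without regularization, the rule used there has $\lambda_i^\mu=1$, so it cannot store patterns exactly beyond $\gamma=1/d$. The values above $1/3$ reported for $Z\ge48$ must describe a weaker kind of retrieval. Theorem 1(a) already attains $\gamma=1/d$ once $Z\ge2N/d$.

We now give up reciprocity. Arrange $N=KZ$ neurons in a directed cycle of $K$ layers, with each neuron receiving input from the $Z$ neurons of the preceding layer. Layered binary memories were solved in Ref. [12]. The local rule of Ref. [8], without regularization, becomes
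$$
h_{(k+1)}=\Xi_{k+1}\Xi_k^+\,s_{(k)}, \tag{6}
$$
where the subscripts label layers. The number of blocks is still $NZ$.

**Theorem 3.** *Fix $d$ and $0<\rho<(2d-1)/(3d-2)$, and put $P=\lfloor\rho dZ\rfloor$. Let $Z\to\infty$ with $K/\ln Z\to\infty$ and $\ln K=o(Z)$. With probability tending to one, rule (6) stores all patterns, both for parallel updates and for sweeps that visit the layers in order.*

The proof shows that each layer multiplies the mean square of a perturbation by
$$
\theta=\Big(1-\frac1d\Big)^2+\frac{d-1}{d^2}\,\frac{\rho}{1-\rho}, \tag{7}
$$
up to $o(1)$. The first term is the damping due to normalization, and the second is cross-talk. The condition on $\rho$ is precisely $\theta<1$.

For $d=3$ the slope is $15/7$, more than twice that of Ref. [8]. For $d\ge4$ it exceeds the bound of Theorem 2(a) for every symmetric network with as many blocks.

At full connectivity, Theorem 2 shows that a capacity proportional to $d$ needs both non-reciprocal couplings and pattern-dependent fields. These two ingredients suffice. Draw independent uniform signs $\sigma_i^\mu$. Let $y_i$ have columns $(2+\sigma_i^\mu)\xi_i^\mu$, and let $\beta_i$ have columns $(1-2\sigma_i^\mu)\xi_i^\mu$. For $j\ne i$ set
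$$
W_{ij}=y_iM_i^{-1}\beta_j^\top,\qquad M_i=\sum_{j\ne i}\beta_j^\top x_j . \tag{8}
$$
This is a regression with instrumental variables in place of least squares. It gives $\sum_jW_{ij}x_j=y_i$, so every pattern is a fixed point with $\lambda_i^\mu\in\{1,3\}$. The product $(2+\sigma)(1-2\sigma)$ has mean zero. A perturbation along another pattern therefore produces a response that the next read-out barely sees.

**Theorem 4.** *There are absolute constants $\gamma_0,r_0>0$ with the following property. For each fixed $d\ge2$ and $P\le\gamma_0dN$, rule (8) stores all patterns with probability tending to one as $N\to\infty$. From every state with $|s-\xi^\mu|^2\le r_0N$, parallel updates converge exponentially to $\xi^\mu$. Updates of uniformly random single neurons converge to $\xi^\mu$ with probability at least $1-|s-\xi^\mu|^2/(r_0N)$.*

In particular, parallel updates correct arbitrary damage to a fixed fraction of the neurons. The load is of order $d^2$ times the Hebbian capacity, and it is optimal up to an absolute constant by Theorem 2(a).

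For $Z>2N/d$, the same rule can be applied to disjoint arcs of the ring, each of order $Z$ neurons. Together with Theorems 1 and 2, this shows that the optimal capacity of the ring is of order $dZ$ for all $Z\ge(\ln N)^3$.

The table compares the slopes for $d=3$ at moderate connectivity.

| Network | $P/Z$ | Status |
|---|---|---|
| Ring, local pseudo-inverse rule | $\simeq1.02$ | simulation [8] |
| Ring, symmetric rule (3) | $1.5$ | Theorem 1 |
| Layered ring, rule (6) | $15/7\simeq2.14$ | Theorem 3 |
| Any symmetric network | $<2.25$ | Theorem 2 |
| Any network | $<4.5$ | Theorem 2 |

The linear growth of capacity with connectivity is therefore a theorem, and its slope can be made proportional to the spin dimension. Symmetric networks follow this law until they saturate between $N$ and $2N$ patterns. Non-reciprocal networks follow it up to full connectivity.

The exact optimal constants remain open. We have not optimized $\gamma_0$, so Theorem 4 exceeds the symmetric ceiling only for large $d$. We do not claim exact storage beyond $P=N$ for $d=3$.

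## End Matter

We give here: (i) two probabilistic tools; (ii) the removal of on-site blocks; (iii) the gap and the barrier; (iv) the proof of Theorem 3; (v) the proof of Theorem 4. In (i)–(iv), the positive constants $c,C$ may depend on $d$, $\varepsilon$ and $\rho$.

**(i) Tools.** The logarithmic Sobolev inequality for spheres [13] implies that an $\ell$-Lipschitz function $f$ of independent uniform vectors on $S^{d-1}$ satisfies
$$
\Pr(|f-\mathbb Ef|>t)\le2e^{-(d-1)t^2/(2\ell^2)}. \tag{9}
$$
Suppose $f$ is $\ell$-Lipschitz only on an event $\Omega$ of probability at least $\frac12$, with conditional mean $\bar f$. A Lipschitz extension of $f$ has mean within $C\ell$ of $\bar f$, by (9). Hence
$$
\Pr(\Omega\cap\{|f-\bar f|>t\})\le Ce^{-ct^2/\ell^2}. \tag{10}
$$

**Lemma.** *Let $A$ be a set of $k$ neurons. Let $X=\Xi_A$ and $q=d$, or let $X=\Gamma^\mu_A$ and $q=1$. If $P\le(1-\varepsilon)qk$, all singular values of $X$ lie in $[c\sqrt k,C\sqrt k]$ with probability at least $1-Ce^{-ck}$.*

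*Proof.* We follow the net argument of Ref. [14]. In the case of $\Gamma^\mu_A$, first multiply the rows by independent random signs. In both cases the blocks $X_{i\nu}\in\mathbb R^q$ are then independent, symmetric and bounded. Except in at most one column, their characteristic functions are bounded by $(1+c|t|^2)^{-1/4}$, by the decay of Bessel functions.

For a unit vector $a$, $|Xa|^2$ is a sum of $k$ independent subexponential terms, each of mean at least $1/d$. Bernstein's inequality gives $|Xa|^2\ge k/(2d)$ except with probability $e^{-ck}$. Combined with a net, it also gives $\|X\|\le C\sqrt k$.

Call $a$ compressible if deleting its $\lceil\delta k\rceil$ largest entries leaves norm at most $\delta$. Such vectors lie within $3\delta$ of a set of $\exp[C\delta\ln(1/\delta)k]$ unit vectors. For a small constant $\delta$, a union bound gives $|Xa|\ge c\sqrt k$ for all of them.

For any other $a$ and large $k$, the remaining entries satisfy $a_\nu^2\le\vartheta:=\delta^2/(8d)$. Their squares sum to at least $\delta^2/2$ outside the exceptional column. Concavity of the logarithm then bounds the characteristic function of $\sum_\nu a_\nu X_{i\nu}$ by the integrable function $(1+c\vartheta|t|^2)^{-d}$. This sum therefore has bounded density, and
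$$
\Pr(|Xa|\le2\tau\sqrt k)\le(C\tau)^{qk}.
$$
These vectors $a$ have a $(\tau/C)$-net with at most $(C/\tau)^P$ points. The union bound is $(C\tau^\varepsilon)^{qk}\le e^{-k}$ for a small constant $\tau$. ∎

When the singular values obey the Lemma, the matrices $XX^+$ and $kX^{+\top}X^+$ are $C/\sqrt k$-Lipschitz functions of $X$ in Frobenius norm. This follows from $G^{-1}-G'^{-1}=G^{-1}(G'-G)G'^{-1}$ with $G=X^\top X$.

**(ii) Removing the on-site blocks.** We use a block version of the ansatz of Ref. [15] for prescribing the diagonal of a positive matrix. Fix a window, write $R=R_\omega$, and let $\Omega_0$ be the event of the Lemma for $\Xi_\omega$.

This event is invariant under permutations of the neurons and under separate orthogonal transformations of each neuron. The conditional mean of $R$ is therefore $pI$, with $p=1-P/(dm)\ge\varepsilon$. Put $\delta=m^{-3/10}$. By (10), the event
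$$
\Omega_1=\Omega_0\cap\{\|(R-pI)_{ij}\|_F\le\delta\text{ for all }i,j\}
$$
has probability at least $1-Cm^2e^{-cm^{2/5}}$. It has the same invariances.

Let $\mathcal S$ be the space of block-diagonal matrices with symmetric traceless blocks, with the Frobenius norm. For unit $S,T\in\mathcal S$, consider
$$
f=\sum_{i\ne j}\mathrm{tr}(T_iR_{ij}S_jR_{ji}).
$$
Averaging over orthogonal transformations of neuron $j$ replaces $S_j$ by zero, so $f$ has conditional mean zero on $\Omega_1$. For two configurations in $\Omega_1$, the Cauchy–Schwarz inequality gives $|f-f'|\le2\delta\|R-R'\|_F$. Thus $f$ is $C\delta/\sqrt m$-Lipschitz.

Apply (10) to the at most $9^{2d^2m}$ pairs from a $\frac14$-net. It follows that $|f|\le C\delta$ for all unit $S,T$, except with probability $e^{-m}$.

Let $\mathcal LS\in\mathcal S$ collect the traceless parts of the diagonal blocks of $RSR$. The terms with $j=i$ equal $p^2S_i+O(\delta\|S_i\|_F)$. Hence $\mathcal L=p^2+\mathcal T$ with $\|\mathcal T\|\le C\delta$.

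Let $\Delta\in\mathcal S$ collect the traceless parts of the $R_{ii}$, and put $S_\omega=-\mathcal L^{-1}\Delta$. Then $R(I+S_\omega)R$ has scalar diagonal blocks. We have $\|S_\omega\|_F\le C\delta\sqrt m$, and the identity $p^2S_\omega=-\Delta-\mathcal TS_\omega$ gives
$$
\|S_\omega\|\le C\delta+C\delta^2\sqrt m=O(m^{-1/10})\le\tfrac12 .
$$

Since $Z\ge(\ln N)^3$, this holds for all $N$ windows with probability tending to one. Then $0\preceq Q\preceq\frac32I$ and $Q_{ii}=\lambda_iI$ with $\varepsilon/4\le\lambda_i\le\frac32$. The matrix $W=\mathrm{diag}(\lambda_iI)-Q$ has zero diagonal blocks and norm at most $\frac32$. The kernel of $Q$ is unchanged, so the argument for the ground states in Theorem 1(a) still applies.

**(iii) Gap and barrier.** Put $\ell=\min(N,dm)$, so that $P\le(1-\varepsilon)\ell$. Cover each stretch $J$ of $\ell$ consecutive neurons by at most $C$ windows $\omega_0,\omega_1,\dots$ inside it. Use the same offsets for every stretch, with successive shifts of at most $\varepsilon m/2$.

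The Lemma, with $\varepsilon/2$, applies to $\Xi$ on each overlap of successive windows. It also applies to $\Gamma^\mu_{J\setminus F}$ for every set $F$ with $|F|\le\eta m$, where $\eta$ is a small constant. Indeed, there are only $\exp[C\eta\ln(1/\eta)m]$ choices of $F\cap J$, so the Lemma's bound survives a union over $F$, $J$ and $\mu$.

For any vector $u$, write $u=\Xi_{\omega_k}a_k+r_k$ on $\omega_k$, with $r_k=R_{\omega_k}u$. Comparing the two expressions on an overlap gives
$$
\sqrt m\,|a_{k+1}-a_k|\le C(|r_k|+|r_{k+1}|).
$$
Hence $|u_J-\Xi_Ja_0|\le C\sum_k|r_k|$. Put $n_i=\xi_i^\mu\cdot u_i$. Taking normal components gives
$$
c\sqrt m\,|a_0|\le|\Gamma^\mu_{J\setminus F}\,a_0|\le|n_{J\setminus F}|+C\sum_k|r_k|.
$$
Therefore $|u_J|^2\le C\big(|n_{J\setminus F}|^2+\sum_k|r_k|^2\big)$.

Now sum over the $N$ stretches. Each neuron appears $\ell\ge m$ times and each window at most $C$ times. Since $\sum_\omega|R_\omega u|^2\le2m\,u^\top Qu$, we obtain
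$$
|u|^2\le C_1\Big(u^\top Qu+\sum_{i\notin F}n_i^2\Big). \tag{11}
$$
For tangent $u$ this is the gap $H^\mu\succeq I/C_1$.

For $u=s-\xi^\mu$ we have $n_i=-|u_i|^2/2$ and $E(s)-E(\xi^\mu)=\frac12u^\top Qu$. Take $F=\{i:|u_i|^2>2/C_1\}$, which has at most $\eta m$ elements when $|u|^2\le cZ$. Then $C_1\sum_{i\notin F}n_i^2\le|u|^2/2$, and (11) gives the lower bound in (4). The upper bound follows from $\|Q\|\le\frac32$. This proves Theorem 1(b). ∎

**(iv) Proof of Theorem 3.** Condition each layer on the event of the Lemma. The total failure probability is at most $CKe^{-cZ}\to0$, and the layers remain independent. Every pattern is then a fixed point.

Near $\xi^\mu$, the coefficients $a_k=\Xi_k^+u_{(k)}$ of a perturbation obey
$$
a_k=L_ka_{k-1},\qquad L_k=\Xi_k^+\Pi_k^\mu\,\Xi_k .
$$
A linearized sweep, and the $K$th power of the linearized parallel update, have the same nonzero eigenvalues as $L_K\cdots L_1$.

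Within one layer, changing the sign of a pattern or permuting the patterns other than $\mu$ preserves the law. Hence $\mathbb E[L^\top L]$ is diagonal. Its entry at $\mu$ is zero, and its other entries share a value $\theta_Z$. It follows that $\mathbb E\|L_K\cdots L_1\|_F^2\le P\theta_Z^K$. If $\theta_Z\to\theta<1$, the probability that some pattern is unstable is at most $P^2\theta_Z^K\to0$.

It remains to compute $\theta_Z=\mathbb E|Le_\nu|^2$ for $\nu\ne\mu$. In one layer put $w=\Pi^\mu\xi^\nu-(1-1/d)\xi^\nu$, so that
$$
Le_\nu=(1-1/d)e_\nu+\Xi^+w .
$$
Let $U=[\xi^\mu,\xi^\nu]$. The law of large numbers gives
$$
|w|^2/Z\to(d-1)/d^2,\qquad U^\top w/Z\to0,\qquad U^\top U/Z\to I .
$$

Let $X$ hold the other $P-2$ columns, and put $R=I-XX^+$. Before conditioning, $X$ is independent of $U$ and $w$. On the Lemma's event for $X$, the matrices $R$ and $X^{+\top}X^+$ have scalar means, by the symmetries used in (ii). For unit vectors $v,v'$ independent of $X$, (10) therefore gives, in probability,
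$$
v^\top Rv'=(1-\rho)\,v\cdot v'+o(1),\qquad Z|X^+v|^2=\tfrac1d\,\mathbb E\,\mathrm{tr}(X^\top X)^{-1}+o(1).
$$
Each diagonal entry of $(X^\top X)^{-1}$ is the inverse squared distance of one column from the span of the others. It is at most $C/Z$. By the first estimate, with one column fewer, it equals $(1+o(1))/[(1-\rho)Z]$ in probability. Thus $Z|X^+v|^2\to\rho/(1-\rho)$.

The components of $\Xi^+w$ along $\mu$ and $\nu$ are $t=(U^\top RU)^{-1}U^\top Rw=o(1)$. The others are $X^+(w-Ut)$, whose squared norm tends to $(d-1)\rho/[d^2(1-\rho)]$. So $|Le_\nu|^2\to\theta$ in probability. After conditioning $\|L\|\le C$, and therefore $\theta_Z\to\theta$. ∎

**(v) Proof of Theorem 4.** All constants are now absolute. Let $Y$ and $B$ stack the $y_i$ and $\beta_i$, and put $D^\mu=(\Lambda^\mu)^{-1}\Pi^\mu$. Fix a small $\kappa\le\frac14$.

We claim that, for $\gamma_0$ and $\eta$ small in terms of $\kappa$ alone, the following hold with probability tending to one:
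$$
\|X\|\le C\sqrt N,\qquad\|X_A\|\le\kappa\sqrt N\qquad(X=\Xi,Y,B;\ |A|\le\eta N), \tag{12}
$$
$$
\|B^\top\Xi-NI\|\le\kappa N,\qquad\|B^\top D^\mu Y\|\le\kappa N\quad\text{for all }\mu. \tag{13}
$$

Condition on the signs. For a unit vector $a$, the function $|X_Aa|$ is $3$-Lipschitz and has mean square at most $9|A|$. By (9), a deviation of order $\kappa\sqrt N$ has probability at most $2e^{-c\kappa^2dN}$. This beats the $9^P$ points of a $\frac14$-net and the $e^{\eta\ln(e/\eta)N}$ sets $A$, which proves (12).

For the second bound in (13), row and column $\mu$ of the matrix vanish. Condition also on $\xi^\mu$, and take unit vectors $a,a'$ that vanish at $\mu$. Apply (9) to the $6$-Lipschitz functions $|(D^\mu)^{1/2}(Ba\pm Ya')|$. Polarization and a net show that $B^\top D^\mu Y/N$ is within $\kappa/2$ of its conditional mean. That mean is diagonal, with entries
$$
\frac{1-1/d}{N}\sum_i\frac{(1-2\sigma_i^\nu)(2+\sigma_i^\nu)}{2+\sigma_i^\mu}.
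$$
These tend to zero uniformly in $\mu\ne\nu$, by Hoeffding's inequality. The same argument applies to $B^\top\Xi/N$, whose conditional mean has diagonal entries $N^{-1}\sum_i(1-2\sigma_i^\nu)\to1$. This proves (13).

Assume (12) and (13) from now on. Put $M=B^\top\Xi$. Both $M$ and $M_i=M-\beta_i^\top x_i$ have inverses of norm at most $2/N$. For $u=s-\xi^\mu$, define
$$
z(u)=B^\top u/\sqrt N,\qquad a=M^{-1}B^\top u .
$$
Then $\sqrt N|a|\le2|z|\le C|u|$. By (8), the field error $v=Wu$ is
$$
v=Ya+e,\qquad e_i=y_iM_i^{-1}\beta_i^\top(x_ia-u_i).
$$
Applying (12) to single neurons gives $|e|\le C\kappa^2|u|$.

Let $\Phi_i$ be the error at neuron $i$ after an update. Since $\lambda_i^\mu\in\{1,3\}$, we have $|\Phi_i|\le2|v_i|$. The remainder $|\Phi_i-(D^\mu v)_i|$ is always at most $3|v_i|$, and it is at most $C\kappa|v_i|$ when $|v_i|\le\kappa$.

Choose $r=c\eta\kappa^2$. For $|u|^2\le rN$, the set $A=\{i:|v_i|>\kappa\}$ has at most $\eta N$ elements. Then (12) gives $|v_A|\le C\kappa|u|$, so $|\Phi-D^\mu v|\le C\kappa|u|$. Together with (13), this yields
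$$
|\Phi|\le C_2|z|+C_2\kappa|u|,\qquad|z(\Phi)|\le C_2\kappa|u|. \tag{14}
$$

Set $g=4C_2^2$ and $V(u)=|u|^2+g|z(u)|^2$, so that $|u|^2\le V\le C|u|^2$. For small $\kappa$ and $V\le rN$, (14) gives
$$
V(\Phi)\le\tfrac g2|z|^2+O(\kappa)|u|^2\le\tfrac12V(u).
$$
This proves exponential convergence under parallel updates, and hence linear stability.

For the update of a uniformly random neuron, (12) and (14) give
$$
\begin{aligned}
N\,\mathbb E\,\Delta V&=|\Phi|^2-|u|^2+2g\,z\cdot\big(z(\Phi)-z\big)+\frac gN\sum_i|\beta_i^\top(\Phi_i-u_i)|^2\\
&\le-\tfrac32g|z|^2-\big(1-O(\kappa)\big)|u|^2\le-\tfrac12V .
\end{aligned}
$$
Thus $V$, stopped when it first exceeds $rN$, is a supermartingale. It exceeds $rN$ with probability at most $V(u_0)/(rN)$, where $u_0$ is the initial error. On the event that it has not yet done so, its expectation after $t$ steps is at most $(1-\frac1{2N})^tV(u_0)$. So $V\to0$ almost surely on the trajectories that never exceed $rN$. Taking $r_0=r/C$ completes the proof. ∎

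## References

[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).

[2] D. J. Amit, H. Gutfreund, and H. Sompolinsky, Phys. Rev. Lett. **55**, 1530 (1985).

[3] L. Personnaz, I. Guyon, and G. Dreyfus, J. Physique Lett. **46**, L359 (1985); I. Kanter and H. Sompolinsky, Phys. Rev. A **35**, 380 (1987).

[4] T. M. Cover, IEEE Trans. Electron. Comput. **EC-14**, 326 (1965); E. Gardner, J. Phys. A **21**, 257 (1988).

[5] F. Nicoletti, F. D'Amico, and M. Negri, J. Phys. A **58**, 505005 (2025).

[6] V. Galitski, arXiv:2608.08226.

[7] U. Cohen and M. Lengyel, arXiv:2507.10383.

[8] F. Gallavotti and A. Zaccone, arXiv:2507.22787.

[9] R. Connelly, Invent. Math. **66**, 11 (1982); A. Y. Alfakih, N. Taheri, and Y. Ye, arXiv:1009.1185; D. I. Bernstein *et al.*, arXiv:2108.02185.

[10] J. C. Maxwell, Philos. Mag. **27**, 294 (1864); C. R. Calladine, Int. J. Solids Struct. **14**, 161 (1978).

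[11] T.-S. Vu *et al.*, arXiv:2609.04169.

[12] R. Meir and E. Domany, Phys. Rev. A **37**, 608 (1988); E. Domany, W. Kinzel, and R. Meir, J. Phys. A **22**, 2081 (1989).

[13] M. Ledoux, *The Concentration of Measure Phenomenon* (AMS, 2001).

[14] A. E. Litvak, A. Pajor, M. Rudelson, and N. Tomczak-Jaegermann, Adv. Math. **195**, 491 (2005).

[15] J. Saunderson, V. Chandrasekaran, P. A. Parrilo, and A. S. Willsky, SIAM J. Matrix Anal. Appl. **33**, 1395 (2012).
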